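# Selecting Disjoint Convex Objects in the Streaming Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of geometric objects is independent if no two of them intersect. Given a stream $\mathbb S$ of objects, we want to find a large independent subset, or to estimate the largest cardinality $\alpha(\mathbb S)$ of such a subset. For intervals, one pass and polylogarithmic space are known to give a constant-factor estimate. We determine for which fat convex shapes this remains true in higher dimensions.

Suppose that the stream consists of translated and scaled copies, inside $[0,n]^d$, of shapes from any family of fat convex bodies. Let $f(\delta)$ be the number of facet directions needed to approximate all the shapes within a factor $1+\delta$. We show that, for $t$ above a constant, the space needed to estimate $\alpha(\mathbb S)$ within a factor $t$ in one pass is $f(n^{-\Theta(1/t)})$, up to factors polylogarithmic in $n$. Thus axis-parallel squares of arbitrary sizes, and the homothets of any polytope, admit constant-factor estimates in polylogarithmic space. For disks and balls, the best ratio in that space is $\Theta(\log n/\log\log n)$. With a second pass, every family admits a constant ratio.

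For polytopes with a fixed set of facet directions we also give a deterministic one-pass algorithm that reports a constant-factor approximate solution using $O(\alpha(\mathbb S))$ space. For squares, this answers a question of Cormode, Dark and Konrad.

## 1 Introduction

A streaming algorithm reads its input in an order that it does not control, and has far less memory than the input occupies. Most graph problems are out of reach when the memory is polylogarithmic. Cabello and Pérez-Lantero [7] proposed to study graphs that are given by geometric objects, and showed that independent sets of intervals can be handled in this space. In this paper we determine how far their result extends to higher dimensions.

A set of objects is ***independent*** if its members are pairwise disjoint, and $\alpha(\mathbb S)$ is the largest cardinality of an independent subset of $\mathbb S$. There are two tasks. A *$\rho$-approximate solution* is an independent subset with at least $\alpha(\mathbb S)/\rho$ objects. A *$\rho$-estimate* is a number $\hat\alpha$ that satisfies $\alpha(\mathbb S)/\rho\le\hat\alpha\le\alpha(\mathbb S)$ with probability at least $2/3$.

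Fix a dimension $d$ and a number $R\ge1$, and let $\Box=[-1,1]^d$. A ***shape*** is a compact convex set $K$ with $\Box\subseteq K\subseteq R\Box$. The bound $R$ expresses the usual fatness assumption. Fix a family $\mathcal K$ of shapes. An ***object*** is a set $x+rK\subseteq[0,n]^d$ with $K\in\mathcal K$ and $r\ge1$, and $r$ is its ***size***. The stream only inserts objects.

One parameter of $\mathcal K$ turns out to govern the problem. For a finite set $U$ of unit vectors, let $K_U$ be the intersection of the supporting halfspaces of $K$ whose outer normals are in $U$. Define
$$f(\delta)=\min\bigl\{\,|U| \;:\; K_U\subseteq(1+\delta)K\text{ for all }K\in\mathcal K\,\bigr\}.$$
For a single shape $K$, this is the least number of facets of a polytope lying between $K$ and $(1+\delta)K$. It is bounded for a polytope, and it is $\Theta(\delta^{-(d-1)/2})$ for a ball.

**Previous works.** For intervals, Emek, Halldórsson and Rosén [12] find a $2$-approximate solution in $O(\alpha(\mathbb S))$ space. Cabello and Pérez-Lantero [7] simplify that algorithm and obtain a $(2+\varepsilon)$-estimate in polylogarithmic space. The ratio $2$ is optimal for both tasks. Dark, Diddapur and Konrad [11] show that weights or deletions rule out constant ratios in small space. Unit intervals in random order are studied in [2].

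In the plane, constant ratios in comparable space are known for objects with a common size. Cormode, Dark and Konrad [10] obtain ratio $3$ for unit squares. Bakshi, Chepurko and Woodruff [3] treat unit disks, and Bhore, Klute and Oostveen [5] treat rectangles of unit height. For squares of arbitrary sizes, [10] gives a lower bound of $3$ and asks whether a constant ratio is possible in $O(\alpha(\mathbb S))$ space. Constant ratios are impossible for segments and for pairs of intervals [5].

The closest work is by Chan and Yu [9]. For fat objects of arbitrary sizes they obtain an $O(t^2)$-estimate in space roughly $n^{O(1/t)}$, even with weights and deletions. To our knowledge, it was not known whether polynomial space is needed for disks or for squares in the plain insertion model.

**Our contributions.** Let $t$ be an integer with $1\le t\le\log n$.

* **(a)** One deterministic pass gives an $O(t)$-approximate solution using $O(f(n^{-1/t})\,\alpha(\mathbb S)\log n)$ space. Two passes give an $O(1)$-approximate solution using $O(\alpha(\mathbb S)\log n)$ space, for every family. See Section 3.
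* **(b)** One pass gives an $O(t)$-estimate using $f(n^{-1/t})\log^{O(1)}n$ space. Two passes give an $O(1)$-estimate using $\log^{O(1)}n$ space, for every family. See Section 4.
* **(c)** If the shapes are polytopes with a fixed finite set of facet directions, one deterministic pass gives an $O(1)$-approximate solution using $O(\alpha(\mathbb S))$ space. This answers the question of [10] in every dimension. See Section 5.
* **(d)** For every family, a one-pass algorithm with ratio below $t$ needs $\Omega\bigl(f(O(n^{-1/(3t)}))/t^2\bigr)$ bits, even when $\alpha(\mathbb S)\le t$. This matches (b) up to a constant factor in the ratio and polylogarithmic factors in the space. See Section 6.
* **(e)** For axis-parallel cubes, a ratio below $2^{d-1}+1$ needs $n^{\Omega(1)}$ bits in one pass. This extends the bounds $2$ and $3$ of [7] and [10] to all dimensions. See Section 6.

For $d\ge2$ we obtain the following picture.

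| Objects, of arbitrary sizes | $f(\delta)$ | Best ratio in one pass and polylogarithmic space |
|---|---|---|
| Axis-parallel cubes | $O(1)$ | between $2^{d-1}+1$ and $2^{O(d)}$ |
| Homothets of a polytope | $O(1)$ | $\Theta(1)$ |
| Balls, or homothets of any body with a curved boundary patch | $\delta^{-\Theta(1)}$ | $\Theta(\log n/\log\log n)$ |

Our constants are large, and we do not determine the exact optimal ratio for squares.

Several tools come from earlier work. Shifted quadtrees for fat objects are used by Chan [8], and their decomposition into paths appears in dynamic algorithms [4, 6]. Keeping extreme elements in a set of directions is the idea behind kernels [1]. Section 4 adapts the sampling scheme of [7]. The communication problem in Section 6 is due to [10], and nested placements of gadgets also appear in [5, 11].

Upper bounds count words, where a word holds one object or $O(\log n)$ bits. Only memory is restricted. Lower bounds count bits and use only objects with integer $x$ and $r$. For finite $\mathcal K$ and integer parameters, the two measures differ by a factor $O(\log n)$.

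## 2 Preliminaries

We assume that $n$ is a power of two. Unless we say otherwise, hidden constants depend only on $d$ and $R$. We write $r(A)$ for the size of an object $A$, and $h_A(u)=\max_{y\in A}\langle u,y\rangle$ for its support function. The notation $\operatorname{dist}$ refers to the $\ell_\infty$ distance.

### 2.1 Packing

**Lemma 1.** *Let $p$ be a point and let $a,x>0$. An independent set has at most $(a+2R)^d$ objects of size at least $x$ within distance $ax$ of $p$.*

*Proof.* Take such an object and a point $q$ in it with $\operatorname{dist}(p,q)\le ax$. Shrink the object towards $q$ until its size is $x$. By convexity, the copy stays inside the object. It contains a translate of $x\Box$ and lies in $p+(a+2R)x\Box$. The copies are disjoint, so the bound follows by comparing volumes. ∎

### 2.2 Quadtrees

For each $b\in\{0,1\}^d$ consider the quadtree with root $[0,2n)^d-\frac n3b$. Its cells are half-open cubes with sides $2n,n,\dots,1$, so it has $L=\log n+2$ levels. We write $\ell(Q)$ for the side of a cell $Q$. The ***home*** of an object is the smallest cell that contains it. An object $A$ is ***aligned*** if its home has side at most $12R\,r(A)$.

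**Lemma 2.** *Every object is aligned in one of the $2^d$ quadtrees.*

*Proof.* Let $r$ be the size, and let $\ell$ be a power of two with $6Rr<\ell\le12Rr$. If $\ell\ge2n$, the root is small enough. Otherwise $n/3$ is congruent to $\ell/3$ or $2\ell/3$ modulo $\ell$. On each axis, the two possible grids of spacing $\ell$ are therefore at distance $\ell/3>2Rr$. The projection of the object has length at most $2Rr$, so it avoids one of the two grids. Choose each coordinate of $b$ accordingly. ∎

Our algorithms treat each quadtree separately, on the objects aligned in it, and return the best result. This loses a factor $2^d$. In the lemmas of Sections 3–5 we fix one quadtree, assume that all objects of $\mathbb S$ are aligned, and write $\alpha=\alpha(\mathbb S)$.

Set $c=\lfloor(50R^2)^d\rfloor$. Lemma 1 with $x=\ell/(12R)$ and $a=48R^2$ gives the following.

**Lemma 3.** *Let $p$ be a point and let $\ell>0$. An independent set has at most $c$ aligned objects that are within distance $4R\ell$ of $p$ and have a home of side at least $\ell$. In particular, it has at most $c$ aligned objects with the same home.*

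## 3 Largest independent subset of objects

In this section we keep a few objects for each home, and show that they contain a large independent set.

A cell is ***occupied*** if it contains an object of $\mathbb S$. The occupied cells form a tree, which is determined by the set of homes. Occupied cells of the same level contain disjoint objects, so there are at most $L\alpha$ occupied cells.

An occupied cell is a ***leaf*** if it has no occupied child, and a ***fork*** if it has at least two. The other occupied cells form maximal vertical paths, which we call ***chains***. The ***foot*** of a chain $\Gamma$ is the occupied child of its lowest cell. A foot is a leaf or a fork, and different chains have different feet. Let $p_\Gamma$ be the center of the foot.

Let $\mathbb S'\subseteq\mathbb S$ contain at least one object for each home. We build a set $\mathbb J\subseteq\mathbb S'$ as follows.

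1. For each leaf, select one object with that home.
2. For each chain, let $C$ be its foot and scan the cells $Q$ of the chain from bottom to top. If some object of $\mathbb S'$ with home $Q$ is disjoint from $C$, select one such object and set $C\leftarrow Q$.

We say that $\mathbb S'$ is ***$\delta$-faithful*** if the following holds for every chain $\Gamma$, every $A\in\mathbb S$ whose home $Q$ is on $\Gamma$, and every cell $C\subsetneq Q$ that contains the foot. If all objects of $\mathbb S'$ with home $Q$ intersect $C$, then
$$\operatorname{dist}(p_\Gamma,A)\le R\bigl(\delta\,r(A)+2\ell(C)\bigr).\tag{1}$$

**Lemma 4.** *The set $\mathbb J$ is independent. If $\mathbb S'$ is $n^{-1/t}$-faithful, then $\alpha\le2c(t+3)\,|\mathbb J|$.*

*Proof.* Selected objects have distinct homes. Two objects with disjoint homes are disjoint. Suppose that the home of a selected object $B$ lies strictly inside the home of a selected object $A$. Then the home of $A$ is on a chain, and the home of $B$ is inside its foot or lower on the same chain. In both cases $B\subseteq C$ at the moment when $A$ is selected. So $A$ and $B$ are disjoint.

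Let $k=|\mathbb J|$ and $\delta=n^{-1/t}$. Call a cell *special* if it is a fork or the home of a selected object. Every leaf is special, and there are fewer forks than leaves. Hence there are at most $2k$ special cells and at most $2k$ chains. Every value taken by $C$ is a special cell, and it occurs in the scan of only one chain.

Let $\mathbb J^*$ be a largest independent set. By Lemma 3, at most $2ck$ of its objects have a special home. Let $A$ be any other object of $\mathbb J^*$. Its home is on a chain $\Gamma$, and nothing was selected there, so (1) holds for the value of $C$ at that moment. Therefore
$$\operatorname{dist}(p_\Gamma,A)\le4R\,\ell(C)\qquad\text{or}\qquad\operatorname{dist}(p_\Gamma,A)\le2R\,\delta\,r(A).$$

By Lemma 3, the first alternative holds for at most $c$ objects per value of $C$. This gives at most $2ck$ objects in total.

For the second alternative, put $x_j=n\delta^j$ for $j=0,\dots,t$. Since $1\le r(A)\le n$, some $j$ satisfies $\delta\,r(A)\le x_j\le r(A)$. Then $A$ has size at least $x_j$ and is within distance $2Rx_j$ of $p_\Gamma$. By Lemma 1 there are at most $(4R)^d\le c$ such objects for each $\Gamma$ and $j$. This gives at most $2ck(t+1)$ objects in total. Adding the three bounds proves the lemma. ∎

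A one-pass algorithm does not know the points $p_\Gamma$ while it reads the stream. It prepares for all of them by keeping extreme objects.

**Lemma 5.** *Let $0<\delta\le1$, and let $U$ satisfy $K_U\subseteq(1+\delta)K$ for all $K\in\mathcal K$. Suppose that, for each home $Q$ and each $u\in U$, the set $\mathbb S'$ contains an object minimizing $h_A(u)$ among the objects $A$ with home $Q$. Then $\mathbb S'$ is $\delta$-faithful.*

*Proof.* Take $\Gamma$, $A=x+rK$, $Q$ and $C$ as in the definition, and write $p=p_\Gamma$ and $\ell=\ell(C)$. Assume that all stored objects with home $Q$ intersect $C$.

For $u\in U$, the object stored for $u$ contains a point $y\in C$. Since $\operatorname{dist}(p,y)\le\ell$ and $\Box\subseteq K$,
$$h_A(u)\ge\langle u,y\rangle\ge\langle u,p\rangle-\ell\,\|u\|_1\ge\langle u,p\rangle-\ell\,h_K(u).$$
Thus $\langle u,p-x\rangle\le(r+\ell)h_K(u)$ for all $u\in U$. This means that
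$$p-x\in(r+\ell)K_U\subseteq(r+\ell)(1+\delta)K.$$
As $K\subseteq R\Box$, we get $\operatorname{dist}(p,A)\le R\bigl((r+\ell)(1+\delta)-r\bigr)\le R(\delta r+2\ell)$. ∎

The minimizers in Lemma 5 can be maintained under insertions, and there are at most $|U|L\alpha$ of them. Taking $\delta=n^{-1/t}$ and using Lemmas 2 and 4, we obtain the following.

**Theorem 6.** *For each integer $t\ge1$ there is a deterministic one-pass algorithm that computes a $2^{d+1}c(t+3)$-approximate solution using $O(f(n^{-1/t})\,\alpha(\mathbb S)\log n)$ space.*

With two passes, one object per home is enough.

**Theorem 7.** *There is a deterministic two-pass algorithm that computes a $2^{d+3}c$-approximate solution using $O(\alpha(\mathbb S)\log n)$ space.*

*Proof.* The first pass records the homes, which determine the chains and the points $p_\Gamma$. In the second pass, for each home on a chain $\Gamma$, keep an object with that home that is farthest from $p_\Gamma$. For each other home keep any object.

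If the kept object intersects a cell $C$ containing $p_\Gamma$, then every object with the same home is within distance $\ell(C)$ of $p_\Gamma$. So the kept set is $0$-faithful, and Lemma 4 applies with $t=1$. ∎

## 4 Size of largest independent set of objects

In this section we turn the preceding algorithms into estimators. As in [7], we cut the tree into subinstances of polylogarithmic size and solve a sample of them.

### 4.1 Cells and their associated information

For a cell $Q$, let $\beta(Q)$ be the optimum for the objects contained in $Q$. Let $\gamma(Q)$ be the number of occupied cells contained in $Q$, including $Q$ itself. One level holds at least $\gamma(Q)/L$ of these cells. Together with Lemma 3 this gives
$$\gamma(Q)/L\le\beta(Q)\le c\,\gamma(Q).\tag{2}$$
Set $\Lambda=2cL^2$. A cell is ***heavy*** if $\gamma(Q)\ge\Lambda$, and ***light*** otherwise. All ancestors of a heavy cell are heavy. A cell is ***relevant*** if it is light and its parent is heavy.

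**Lemma 8.** *If the root is heavy, then $\alpha/2\le\sum_{Q\text{ relevant}}\beta(Q)\le\alpha$.*

*Proof.* The relevant cells are pairwise disjoint, which gives the upper bound.

The minimal heavy cells are also pairwise disjoint, and by (2) each has $\beta(Q)\ge2cL$. So there are at most $\alpha/(2cL)$ of them, and at most $\alpha/(2c)$ heavy cells. By Lemma 3, at most $\alpha/2$ objects of an optimal solution have a heavy home. Each of the others lies in a relevant cell. ∎

### 4.2 Algorithms in the streaming model

**Lemma 9.** *Let $\mathcal A$ be a deterministic algorithm that computes a $\rho$-approximate solution for aligned objects in $O(\sigma\alpha\log n)$ space, where $\sigma\ge1$ and $\rho=O(\log n)$. Then, with the same number of passes and $\sigma\log^{O(1)}n$ space, we can compute a value that lies in $[\alpha/(6\rho),\alpha]$ with probability at least $1-2^{-d}/3$.*

*Proof.* We list the occupied cells and run $\mathcal A$ on the whole input for as long as the root is light. If it stays light, we return the cardinality of the solution. Assume from now on that the root becomes heavy.

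For a heavy cell $P$, let $X(P)$ be the total cardinality of the solutions that $\mathcal A$ computes in the light children of $P$. For a light cell let $X(P)=0$. Put $X=\sum_PX(P)$, and let $N$ be the number of occupied cells. By (2) and Lemma 8,
$$X(P)\le2^dc\Lambda\qquad\text{and}\qquad\frac N{2\rho L}\le\frac\alpha{2\rho}\le X\le\alpha.$$

We can compute $X(P)$ with a *record* that is opened when the first object inside $P$ arrives. For $P$ and for each of its children, the record lists the occupied subcells, up to $\Lambda$ of them. For each child it also runs $\mathcal A$, and it stops the run when the child becomes heavy. Each run sees an input with optimum at most $c\Lambda$, so a record takes $O(\sigma\Lambda\log n)$ space.

Set $\eta=2^{-d}/9$ and $m=2^{d+3}c\rho L\Lambda/\eta$. For each of the $O(\log n)$ rates $p=1,\frac12,\frac14,\dots$, sample cells with probability $p$ using a pairwise independent hash function. Keep a record for each sampled occupied cell. Abandon the rate if it needs more than $4m/\eta$ records. The total space is $\sigma\log^{O(1)}n$.

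Independently, feed the at most $L$ cells that contain each object to a distinct-elements algorithm [13]. Using $O(\log n)$ bits, it returns $\hat N\in[N,2N]$ with probability at least $1-\eta$. Assume that it does.

Let $p$ be the largest rate with $p\hat N\le4m$. Then $pN\le4m$, so by Markov's inequality this rate is abandoned with probability at most $\eta$. Define
$$\hat X=\frac1p\sum_{P\text{ sampled}}X(P).$$
If $p=1$, then $\hat X=X$. Otherwise $pN\ge m$. Pairwise independence gives $\operatorname{Var}[\hat X]\le2^dc\Lambda X/p$, and by Chebyshev's inequality
$$\Pr\bigl[\,|\hat X-X|>X/2\,\bigr]\le\frac{2^{d+2}c\Lambda}{pX}\le\frac{2^{d+3}c\rho L\Lambda}{m}=\eta.$$
We return $\frac23\hat X$. With probability at least $1-3\eta$ it lies in $[X/3,X]$.

If $\mathcal A$ makes a second pass, we continue its runs in the light children of the recorded cells. ∎

We apply Lemma 9 in each quadtree, with the algorithms of Section 3, and return the largest value.

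**Theorem 10.** *There is a constant $C=(2R)^{O(d)}$ with the following properties.*

1. *For each integer $1\le t\le\log n$, a $Ct$-estimate of $\alpha(\mathbb S)$ can be computed in one pass using $f(n^{-1/t})\log^{O(1)}n$ space.*
2. *A $C$-estimate can be computed in two passes using $\log^{O(1)}n$ space.*

For polytopes with fixed facet directions, the choice $t=1$ gives a constant ratio in polylogarithmic space. For axis-parallel cubes we have $R=1$, and the ratio is $2^{O(d)}$.

## 5 Largest independent set of oriented polytopes

In this section the shapes are polytopes whose facet normals belong to a fixed finite set, and constants may depend on that set. We remove the factor $\log n$ from the space in Theorem 6.

There is a finite set $V$ of directions such that any two disjoint objects have disjoint projections on some direction of $V$. Indeed, the edges of the objects have finitely many directions. Each facet of the Minkowski difference $A-B$ is parallel to $d-1$ linearly independent edges of $A$ or $B$, so it has one of finitely many normals. If $A$ and $B$ are disjoint, the origin violates a facet inequality of $A-B$. For axis-parallel boxes, $V$ consists of the $d$ axes. Let $m=|V|$ and $g=(2^d+2)c+1$.

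We use the one-dimensional algorithm of [7, Theorem 5]. It maintains a $2$-approximate solution for a stream of intervals, in space proportional to the optimum. A ***detector*** runs this algorithm on the projections of its input on each direction of $V$, keeping the object together with each stored interval. It ***fires*** and stops as soon as one run has $g$ disjoint intervals. It then outputs the corresponding $g$ disjoint objects.

**Lemma 11.** *A detector uses $O(1)$ space. The objects that it receives have optimum at most $(2g)^m$.*

*Proof.* Before the detector fires, the projections on each direction have optimum less than $2g$. This gives the space bound.

Take an independent set of objects received before the firing. For each object and each direction, record the length of the longest left-to-right sequence of disjoint projections, taken from this set, that ends at the object. This assigns to each object a label in $\{1,\dots,2g-1\}^m$. Two disjoint objects have different entries in a direction that separates them. So the set has at most $(2g-1)^m$ objects. The object that causes the firing adds at most one. ∎

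The algorithm maintains a set of ***marked*** cells. Initially only the root is marked. The ***window*** of a marked cell $Q$ consists of the cells contained in $Q$ but not in any smaller marked cell, and $Q$ is its ***top***. The windows partition the quadtree and inherit a tree structure from it. Each window has its own detector.

We also store the first object of the stream. Each object $A$ is processed as follows.

1. Give $A$ to the detector of the window $W$ that contains the home of $A$. If the detector does not fire, stop.
2. Let $G$ be its output. Among the cells inside the top of $W$, choose a minimal cell $C$ that contains at least $c+1$ objects of $G$.
3. Mark $C$, which splits $W$ into two windows. Discard everything stored for $W$.
4. Give each of the two windows a new detector. For each of them, store $c+1$ objects of $G$ whose homes are in that window. These objects are its ***witnesses***.

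**Lemma 12.** *Steps 3 and 4 are well defined. If there are $k\ge2$ windows, their witnesses contain an independent set with at least $k/2$ objects.*

*Proof.* By minimality, each child of $C$ contains at most $c$ objects of $G$. By Lemma 3, at most $c$ objects of $G$ have home $C$. So $C$ contains at most $(2^d+1)c$ objects of $G$, and at least $c+1$ objects of $G$ are not contained in $C$. In particular, $C$ is not the top of $W$. It lies between that top and a home in $W$, so it belongs to $W$. Thus marking $C$ splits $W$, and each part contains the homes of at least $c+1$ objects of $G$.

At least $k/2$ windows have at most one child window. From a window with no child, select any witness. Now consider a window with exactly one child, whose top is $Q'$. The home of a witness either contains $Q'$ or is disjoint from it. The $c+1$ witnesses are pairwise disjoint, so by Lemma 3 one of them does not intersect $Q'$. Select it.

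Objects selected from windows with disjoint tops are disjoint. If one window is a descendant of another, its selected object lies in the cell $Q'$ that the other selected object avoids. ∎

Suppose that there are $k$ windows at the end of the stream. Then $2k-1$ detectors were created, and every object was given to one of them. By Lemma 11,
$$\alpha\le(2k-1)(2g)^m.$$
Lemma 12, or the first object when $k=1$, gives a solution with at least $k/2$ objects. The same bound shows that $k\le2\alpha$ at all times, so the space is $O(k)=O(\alpha)$. With Lemma 2 we get the following.

**Theorem 13.** *Suppose that the shapes are polytopes whose facet normals belong to a fixed finite set. There is a deterministic one-pass algorithm that computes an $O(1)$-approximate solution using $O(\alpha(\mathbb S))$ space. This applies in particular to axis-parallel squares and cubes of arbitrary sizes.*

## 6 Lower bounds

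Both lower bounds use the chained index problem of Cormode, Dark and Konrad [10]. We include a short proof of the form that we need.

Let $X^1,\dots,X^t\in\{0,1\}^N$ be strings and let $\sigma_1,\dots,\sigma_t\in\{1,\dots,N\}$ be indices. A ***chained stream*** has $t+1$ parts. For $j\le t$, part $j$ depends only on $X^j$ and $\sigma_1,\dots,\sigma_{j-1}$. The last part depends only on the indices. The input is *positive* if $X^j_{\sigma_j}=1$ for all $j$, and *negative* if $X^j_{\sigma_j}=0$ for all $j$.

**Lemma 14.** *A one-pass algorithm that distinguishes positive from negative inputs with probability at least $2/3$ uses at least $N/(18t^2)$ bits on some chained stream.*

*Proof.* Suppose that it uses $s$ bits. Let $D_j$ be the distribution in which all indices and bits are uniform and independent, except that $X^i_{\sigma_i}$ is $1$ for $i\le j$ and $0$ for $i>j$.

Consider the equal mixture of $D_{j-1}$ and $D_j$. Let $E$ consist of $\sigma_1,\dots,\sigma_{j-1}$, the memory before part $j$, and the random bits of the algorithm. Let $M$ be the memory after part $j$. The string $X^j$ is uniform and independent of $E$, and $\sigma_j$ is independent of $(X^j,E,M)$. Hence the mutual information satisfies
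$$I\bigl(X^j_{\sigma_j};\,M,E,\sigma_j\bigr)=\frac1N\sum_{i=1}^NI\bigl(X^j_i;M\mid E\bigr)\le\frac sN.$$
By Pinsker's inequality, the laws of $(M,E,\sigma_j)$ under $D_{j-1}$ and $D_j$ are at total variation distance at most $\sqrt{2s/N}$. Under both distributions, the output is generated from this triple by the same random process.

The acceptance probabilities under $D_0$ and $D_t$ differ by at least $1/3$. Therefore $t\sqrt{2s/N}\ge1/3$. ∎

We now extract a hard instance from the sole assumption that $f$ is large. Here $|\cdot|$ and $B(z,r)$ denote the Euclidean norm and closed Euclidean balls. Put $R_0=\sqrt d\,R$, so that $B(0,1)\subseteq K\subseteq B(0,R_0)$ for every shape $K$.

Fix $0<\delta\le1/(6R_0)$. A unit vector $u$ is ***smooth*** if some $K\in\mathcal K$ contains a ball $B(z,\delta)$ with $\langle u,z\rangle+\delta=h_K(u)$. That is, the ball touches the boundary of $K$ with outer normal $u$. Let $U$ be a maximal set of smooth vectors with pairwise distances at least $\delta$.

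**Lemma 15.** *We have $|U|\ge f(6R_0\delta)$.*

*Proof.* Take $K\in\mathcal K$ and $y\in K_U\setminus K$. Let $\mu\in(0,1)$ be the largest number such that the point $z=\mu y$ satisfies $B(z,\delta)\subseteq K$. By maximality of $\mu$, some unit vector $w$ has $\langle w,z\rangle+\delta=h_K(w)$. So $w$ is smooth, and some $u\in U$ has $|u-w|<\delta$.

The function $h_K$ is $R_0$-Lipschitz and $|z|\le R_0$. Since $h_K(u)\ge1$, we get
$$\mu\,h_K(u)\ge\langle u,z\rangle\ge h_K(u)-\delta-2R_0\delta\ge(1-3R_0\delta)\,h_K(u).$$
As $3R_0\delta\le1/2$, this gives $1/\mu\le1+6R_0\delta$. Hence $y\in(1+6R_0\delta)K$. This shows that $K_U\subseteq(1+6R_0\delta)K$ for every $K\in\mathcal K$. ∎

In particular, every family has $f(\delta)=O(\delta^{-(d-1)})$ for $\delta\le1$.

The next lemma arranges one object for each vector of $U$. Each object avoids a small ball that all the other objects contain. Set $\lambda=\delta^3/(96R_0)$.

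**Lemma 16.** *Let $\Pi\subseteq[0,n]^d$ be a ball of radius $\rho$, where $\lambda\rho>2R_0$. For $u\in U$ there are objects $A_u\subseteq\Pi$ with integer parameters and balls $\Pi_u\subseteq\Pi$ of radius $\lambda\rho$ such that:*

1. *all the objects $A_u$ have a common point;*
2. *$A_u$ is disjoint from $\Pi_u$;*
3. *$A_u$ contains $\Pi_v$ for every $v\ne u$.*

*Proof.* Let $o$ be the center of $\Pi$. Put $a=\delta\rho/(6R_0)$ and $\theta=\delta^2/16$, so that $\theta a=\lambda\rho$.

For $u\in U$, take a shape $K$ and a ball $B(z,\delta)$ showing that $u$ is smooth. Apply the homothety that maps $B(z,\delta)$ to $B(o-au,2a)$. The image of $K$ has size $2a/\delta$ and lies in the halfspace $\langle u,y-o\rangle\le a$.

Round the translation vector and the size to integers, and call the result $A_u$. Rounding changes the support function by at most $\sqrt d+R_0\le2R_0<\theta a$. Therefore
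$$B\bigl(o-au,(2-\theta)a\bigr)\subseteq A_u\subseteq\{y:\langle u,y-o\rangle<(1+\theta)a\}.\tag{3}$$
So $A_u$ contains $o$, which proves (1). Its size is at most $3a/\delta$, so its diameter is at most $6R_0a/\delta=\rho$. Hence $A_u\subseteq\Pi$.

Define $\Pi_u=B\bigl(o+(1+2\theta)au,\ \theta a\bigr)$. It lies in $\Pi$, and the second inclusion in (3) gives (2).

For $v\ne u$ we have $|u+v|\le\sqrt{4-\delta^2}\le2-4\theta$. So the distance from $o-au$ to any point of $\Pi_v$ is at most
$$a\bigl(|u+v|+3\theta\bigr)\le(2-\theta)a.$$
The first inclusion in (3) now gives the third property. ∎

**Theorem 17.** *Let $\mathcal K$ be any family of shapes and let $t\ge2$ be an integer with $48dR^2n^{-1/(3t)}\le1$. Any one-pass algorithm that computes an estimate with ratio less than $t$ uses at least*
$$\frac{f\bigl(48dR^2\,n^{-1/(3t)}\bigr)}{18\,t^2}$$
*bits on some stream with $\alpha(\mathbb S)\le t$. The same holds for algorithms that report a solution with probability at least $2/3$.*

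*Proof.* Take $\delta=8R_0n^{-1/(3t)}$. Then $6R_0\delta=48dR^2n^{-1/(3t)}\le1$. Moreover, $\lambda=\frac{16}3R_0^2n^{-1/t}<1$ and $\frac n2\lambda^t>2R_0$. Let $N=|U|$, and identify $U$ with $\{1,\dots,N\}$.

Let $\Pi^1$ be the ball inscribed in $[0,n]^d$. For $j=1,\dots,t$, apply Lemma 16 to the ball $\Pi^j$, whose radius is $\frac n2\lambda^{j-1}$. This gives objects $A^j_u$ and balls $\Pi^j_u$. Part $j$ of the stream consists of the objects $A^j_u$ with $X^j_u=1$. Then set $\Pi^{j+1}=\Pi^j_{\sigma_j}$. The last part is empty.

This is a chained stream. The objects in each part have a common point, so $\alpha(\mathbb S)\le t$. All objects after part $j$ lie in $\Pi^{j+1}$.

On a positive input, $A^j_{\sigma_j}$ is present for every $j$ and is disjoint from all later objects. So $\alpha(\mathbb S)=t$. On a negative input, every object of part $j$ contains $\Pi^{j+1}$, and thus contains all later objects. So $\alpha(\mathbb S)\le1$.

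An estimate or a solution with ratio less than $t$ distinguishes the two cases. The result follows from Lemmas 14 and 15. ∎

Together, Theorems 10 and 17 give the characterization announced in the introduction. In the next statement, constants may depend on $\mathcal K$.

**Corollary 18.** *Let $\mathcal K$ be finite, and consider objects with integer parameters.*

1. *A constant-factor estimate can be computed in one pass with $\log^{O(1)}n$ bits if and only if $f(\delta)\le\log^{O(1)}(1/\delta)$ as $\delta\to0$.*
2. *Suppose that the boundary of some shape has a $C^2$ patch with a nonzero principal curvature, as a ball does for $d\ge2$. There is a constant $C$ such that, for $\log^Cn\le s\le n$, the best ratio of a one-pass estimate with $s$ bits is $\Theta(\log n/\log s)$.*

*Proof.* For (1), sufficiency is Theorem 10 with $t=1$. For necessity, apply Theorem 17 with a constant $t$ larger than the ratio, and use that $f$ is nonincreasing.

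For (2), a suitable planar section of the shape through the origin has a boundary arc with curvature bounded away from zero. An edge of a polygon lying between this section and its $(1+\delta)$-dilate can follow the arc only for a length $O(\sqrt\delta)$. Hence $f(\delta)=\Omega(\delta^{-1/2})$. We also know that $f(\delta)=O(\delta^{-(d-1)})$.

The upper bound is Theorem 10 with $t=\lceil2(d-1)\log n/\log s\rceil$. For the lower bound take $t=\lfloor\log n/(20\log s)\rfloor$. If $t<2$ there is nothing to prove. Otherwise Theorem 17 requires $\Omega(s^3/t^2)$ bits, which exceeds $s$ for large $n$. ∎

Finally, we show that for cubes the constant ratio must grow exponentially with the dimension.

**Theorem 19.** *Let $\varepsilon>0$ be a constant. A one-pass algorithm that computes a $(2^{d-1}+1-\varepsilon)$-estimate for axis-parallel cubes uses $\Omega(n^{1/2^{d-1}})$ bits, where the hidden constant depends on $d$ and $\varepsilon$.*

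*Proof.* Let $t=2^{d-1}$, let $N\ge2$, and let $k$ be a large odd constant. Put $\eta_j=8(8N)^{t-j}$ for $j=1,\dots,t$, and $a=2N\eta_1$.

Consider the $k^d$ cubes of side $a$ in the grid with vertex set $a\{0,\dots,k\}^d$. Call a vertex $az$ *pure* if the coordinates of $z$ are all even or all odd. There are $m=(k+1)^d/2^{d-1}$ pure vertices. Each grid cube has exactly two of them, at the ends of a main diagonal. Let $e_1,\dots,e_t$ be the vectors of $\{\pm1\}^d$ with first coordinate $1$. A grid cube has *class* $j$ if that diagonal is parallel to $e_j$.

Let $o_1=(a,\dots,a)$ and $o_{j+1}=o_j+\sigma_j\eta_je_j$, and write $o=o_{t+1}$. Our choice of the numbers $\eta_j$ gives $\|o-o_{j+1}\|_\infty\le\eta_j/4$.

For a grid cube $Q$ of class $j$, let $Q^-$ be obtained by moving each facet inwards by $\eta_j/2$. Part $j$ of the stream contains the cube
$$Q^-+o_j+i\,\eta_je_j$$
for every $Q$ of class $j$ and every $i$ with $X^j_i=1$. The last part contains $w+o+\Box$ for every pure vertex $w$. This is a chained stream with integer parameters. It fits in $[0,(k+2)a]^d$, so we may take $N=\Omega(n^{1/t})$.

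The cube with $i=\sigma_j$ is $Q^-+o_{j+1}$. It lies inside $Q+o$, at distance at least $\eta_j/4\ge2$ from the boundary. On a positive input, these cubes and the cubes of the last part are all present and pairwise disjoint. So $\alpha(\mathbb S)\ge k^d+m$.

Now let $i\ne\sigma_j$, and let $w$ be the pure vertex of $Q$ in the direction of $(i-\sigma_j)e_j$. In each coordinate, the cube with index $i$ extends beyond $w+o$ by at least $\eta_j-\eta_j/2-\eta_j/4>0$. Its opposite facet does not reach $w+o$, because $a\ge2N\eta_j$. Hence the cube contains $w+o$. On a negative input, every cube of the stream therefore contains one of $m$ points, and $\alpha(\mathbb S)\le m$.

The ratio between the two bounds is $1+2^{d-1}\bigl(\frac k{k+1}\bigr)^d$. It exceeds $2^{d-1}+1-\varepsilon$ for large $k$, and Lemma 14 completes the proof. ∎
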